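\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\hfrak}{\mathfrak h}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\ofrak}{\mathfrak o}
\newcommand{\Gh}{\widehat G}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\git}{/\!\!/}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}

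\begin{document}

\title[K-semistability of moduli of parabolic $G$-bundles]{K-semistability of quotients of flag varieties and of moduli of parabolic $G$-bundles in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J45, 14H60, 14L24; Secondary: 32Q20, 14G17, 20G05}

\begin{abstract}
We prove that the anticanonical quotient of a complete flag variety by a connected reductive group is K-semistable, provided that there is a stable point and that stabilizers are finite in codimension one. In particular, for every simple, simply connected group $G$, the moduli space of parabolic $G$-bundles on the projective line with at least five marked points and small equal weights proportional to $\rho$ is a K-semistable Fano variety. The proof uses the Steinberg module in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

The determinant line bundle governs both the quantization and the K\"ahler geometry of a moduli space of bundles on a curve. Hitchin's connection \cite{Hi} uses two facts about it: its Atiyah class is known, and the canonical bundle is one of its negative powers. The Atiyah class was computed by Beilinson and Schechtman \cite{BS} for vector bundles. Biswas, Mukhopadhyay and Wentworth computed it for parabolic $G$-bundles in \cite{BMW}, and constructed the parabolic connection in \cite{BMW2}.

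The second fact says that the moduli space is a Fano variety. The failure of its natural metric to be Einstein is measured by the Ricci potential in Hitchin's formula, and it is an old question whether another metric in the same class is Einstein. See \cite{Hw,WW} for this question and for the related stability of the tangent bundle. The basic algebraic necessary condition is K-semistability. By Fujita \cite{Fu} and Li \cite{Li}, it amounts to one inequality for each prime divisor on each birational model, which makes it difficult to verify for varieties of large dimension with few automorphisms.

We verify this condition in genus zero for all simple groups at once. Let $G$ be a simple, simply connected complex group with Borel subgroup $B$ and dual Coxeter number $h^\vee$, and let $\rho$ be the half-sum of the positive roots. Mark $n$ points on $\PP^1$ and fix a rational number $\varepsilon$ with $0<\varepsilon\le 1/(n(h^\vee-1))$. Let $M_{G,n}$ be the moduli space of semistable parabolic $G$-bundles with a Borel reduction of weight $\varepsilon\rho$ at each marked point.

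\begin{theorem}\label{thm:moduli}
For every $G$ and every $n\ge5$, the moduli space $M_{G,n}$ is a K-semistable Fano variety with klt singularities. For $n=3,4$ it is a point, or a K-semistable log Fano pair with the boundary of Section~\ref{sec:boundary}.
\end{theorem}

The space $M_{G,n}$ is the quotient $(G/B)^n\git G$, and Theorem~\ref{thm:moduli} is a case of a general result. Let $\Gh$ be a semisimple, simply connected complex group with complete flag variety $X$, and let $H\subset\Gh$ be a connected reductive subgroup. Linearize the action of $H$ on $\omega_X^{-1}$, and consider two conditions:
\begin{itemize}
\item[(A)] $X$ has a stable point for $H$;
\item[(B)] the points whose stabilizer in $H$ has nonzero Lie algebra form a subset of codimension at least two.
\end{itemize}
Under these conditions $Y=X\git H$ carries a natural effective $\QQ$-divisor $\Delta$ for which $-(K_Y+\Delta)$ is the quotient polarization.

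\begin{theorem}\label{thm:main}
Suppose that \textup{(A)} and \textup{(B)} hold and that $d=\dim Y\ge1$. Then $(Y,\Delta)$ is a K-semistable log Fano pair. Moreover, its $\alpha$-invariant is at least $1/2$, and $(-K_Y-\Delta)^d\le 2^d\,d!$.
\end{theorem}

Reductive quotients of Fano varieties are known to be of Fano type \cite{BGLM}, but K-semistability does not pass to quotients in general. Theorem~\ref{thm:main} fails if $X$ is replaced by $\PP^3$ (Remark~\ref{rem:P3}). Its conclusion also cannot be strengthened to K-polystability (Remark~\ref{rem:dP}). When $X=(\PP^1)^N$ and $H$ is a torus, $Y$ is toric with a centrally symmetric polytope, and the K-semistability follows from the barycenter criterion, which goes back to Wang and Zhu \cite{WZ}.

In the proof, a bilinear form in characteristic $p$ takes the place of the central symmetry. The trace of Frobenius pairs the sections of $\omega^{(1-p)/2}$ with one another, and two sections that vanish to high order along a divisor pair to zero. If the form is nondegenerate, at most half of the sections can vanish to high order, and this gives the inequality of Fujita and Li. Nondegeneracy is closely related to the extremal value $1/2$ of Pande's Frobenius $\alpha$-invariant \cite{Pa}, and we do not claim the link between that value and K-stability as new. The point here is that the form is nondegenerate on all the quotients above. By a theorem of Andersen \cite{An} and Haboush \cite{Ha}, the Frobenius direct image of $\omega^{(1-p)/2}$ is associated to a representation of $H$ whose weights are bounded independently of $p$, and this representation is semisimple for large $p$. Frobenius splitting of moduli of parabolic bundles was studied by Mehta and Ramadas \cite{MR}. The use of Frobenius kernels to describe direct images on a quotient follows \cite{RSV}.

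These results fall short of the K\"ahler--Einstein problem with which we began. We do not prove that $M_{G,n}$ is K-polystable. Nor do we treat large weights or curves of positive genus: there the role of $H$ is played by the group of maps from an affine curve to $G$, whose representations are not semisimple.

\section{Quotients of flag varieties}

\subsection{Basic definitions}

Let $\Gh$, $X$ and $H$ be as in Theorem~\ref{thm:main}. Until Section~\ref{sec:parabolic}, $\rho$ refers to $\Gh$. Write $\omega_X=L^{-2}$, where $L$ is the ample line bundle attached to $\rho$, and set
\[
R_m=H^0(X,\omega_X^{-m})^H,\qquad Y=\Proj\bigoplus_{m\ge0}R_m .
\]
Then $Y$ is a normal projective variety, and there is a good quotient $\pi:X^{ss}\to Y$. A point of $X^{ss}$ is \emph{stable} if its orbit is closed in $X^{ss}$ and its stabilizer is finite. By (A), $d=\dim X-\dim H$. We fix $\ell\ge1$ such that, for every positive multiple $m$ of $\ell$, the sheaf $\Ocal_Y(m)$ is a very ample line bundle with pullback $\omega_X^{-m}$ and space of sections $R_m$.

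Let $\hfrak$ be the Lie algebra of $H$, and let $X'\subset X$ be the open set on which $\hfrak\to T_xX$ is injective. Condition (B) says that its complement has codimension at least two. On $X'$ the action makes $\hfrak\otimes\Ocal$ a subbundle of $T_X$. The group $H$ acts trivially on $\det\hfrak$, so a choice of generator of this line gives an $H$-equivariant isomorphism
\begin{equation}\label{eqn:det}
\det(T_X/\hfrak\otimes\Ocal)\simeq\omega_X^{-1}\qquad\text{on }X'.
\end{equation}

\subsection{The canonical class of the quotient}\label{sec:boundary}

Let $Y^\circ$ be the largest open subset of $Y$ over which all points are stable and $\pi$ is smooth. It is smooth, and it is dense by (A) and generic smoothness. The fibers over $Y^\circ$ are orbits, so $T_X/\hfrak\otimes\Ocal=\pi^*T_{Y^\circ}$ there. By \eqref{eqn:det} and descent, we obtain an isomorphism
\[
\Ocal_Y(\ell)|_{Y^\circ}\simeq\omega_{Y^\circ}^{-\ell}.
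\]
There is a unique $\QQ$-divisor $\Delta$ supported in $Y\smallsetminus Y^\circ$ for which it extends to an isomorphism $\Ocal_Y(\ell)\simeq\Ocal_Y(-\ell K_Y-\ell\Delta)$, with $\ell\Delta$ integral. Thus $-(K_Y+\Delta)$ is $\QQ$-Cartier and ample. We write $\underline s$ for the section of $\omega_{Y^\circ}^{-m}$ defined by $s\in R_m$.

\begin{lemma}\label{lem:effective}
The divisor $\Delta$ is effective.
\end{lemma}

\begin{proof}
Since $R_\ell$ generates $\Ocal_Y(\ell)$, it suffices to show that $\underline s$ is regular on the smooth locus of $Y$ for every $s\in R_\ell$. Let $\eta$ generate the canonical bundle of a smooth affine open subset $W\subset Y$. The $d$-form $\pi^*\eta$ is regular and is killed by contraction with $\hfrak$. By \eqref{eqn:det} it defines a regular section of $\omega_X$ on $\pi^{-1}(W)\cap X'$. Hence $s\cdot(\pi^*\eta)^\ell$ is a regular invariant function on this set, and by (B) it extends to $\pi^{-1}(W)$. It descends to a regular function on $W$, which is $\underline s\cdot\eta^\ell$.
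\end{proof}

\subsection{The valuative criterion}

Let $E$ be a prime divisor on a resolution $\mu:\widetilde Y\to Y$. Its log discrepancy is
\[
A(E)=1+\ord_E\bigl(K_{\widetilde Y}-\mu^*(K_Y+\Delta)\bigr).
\]
Let $m$ be a positive multiple of $\ell$. For $s\in R_m$, let $v(s)\ge0$ be the order of vanishing along $E$ of the section $\mu^*s$ of $\mu^*\Ocal_Y(m)$. Choose a basis $s_1,\dots,s_N$ of $R_m$ which contains a basis of each subspace $\{v\ge j\}$, and set
\[
S_m(E)=\frac1{mN}\sum_{i=1}^N v(s_i),\qquad T_m(E)=\frac1m\max_i v(s_i).
\]
These numbers converge as $m\to\infty$ to positive limits $S(E)$ and $T(E)$; see \cite{FO} and \cite[\S\S~2--3]{BJ}.

Since $\Delta$ is effective and $-(K_Y+\Delta)$ is ample, $(Y,\Delta)$ is a log Fano pair exactly when it is klt, that is, when $A(E)>0$ for all $E$. Its $\alpha$-invariant is then $\inf_E A(E)/T(E)$.

\begin{theorem}[\cite{Fu,Li}]\label{thm:FL}
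A log Fano pair $(Y,\Delta)$ is K-semistable if and only if $A(E)\ge S(E)$ for every prime divisor $E$ over $Y$.
\end{theorem}

\section{The Steinberg module and the trace of Frobenius}\label{sec:charp}

In this section $\Gh$, $H$, $X$ and $X'$ are defined over an algebraically closed field $k$ of odd characteristic $p$, and we assume (B). Put $q=p^e$ with $e\ge1$. We write $F:Z\to Z^{(e)}$ for the $e$-fold relative Frobenius morphism, and $H_e$ for the kernel of $H\to H^{(e)}$.

\subsection{Invariants of the Frobenius kernel}

The Steinberg module is
\[
\St=H^0(X,L^{q-1})=H^0\bigl(X,\omega_X^{(1-q)/2}\bigr).
\]
We use two standard facts about it. First, $\St$ is injective over $\Gh_e$ \cite[II.10.2]{Ja}, and hence over the closed subgroup scheme $H_e$. Second, the evaluation map
\begin{equation}\label{eqn:AH}
\St\otimes\Ocal_{X^{(e)}}\lra F_*L^{q-1}
\end{equation}
is an isomorphism \cite{An,Ha}. It is $\Gh$-equivariant.

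Choose maximal tori $T_H\subset\widehat T$ of $H$ and $\Gh$. Take the convex hull of the Weyl orbit of $\rho$, restrict it to $T_H$, and let $\Pi$ be the finite set of characters of $T_H$ in the resulting polytope. We call $p$ \emph{large} if
\[
\langle\lambda+\rho_H,\alpha^\vee\rangle\le p\qquad\text{for all $\lambda\in\Pi$ and all roots $\alpha$ of $H$},
\]
where $\rho_H$ is the half-sum of the positive roots of $H$. This lower bound on $p$ depends only on the root data and on the inclusion of tori.

\begin{proposition}\label{prop:semisimple}
Suppose that $p$ is large, and set $U=\St^{H_e}$.
\begin{enumerate}
\item $U$ is a semisimple representation of $H^{(e)}$.
\item $\dim\St^H$ is the coefficient of the trivial character when the character of $\St|_H$ is expanded in Weyl characters of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify the root data of $H^{(e)}$ and $H$. If $\lambda$ is a weight of $U$ as an $H^{(e)}$-module, then $q\lambda$ is the restriction of a weight of $\St$. The weights of $\St$ lie in the convex hull of the Weyl orbit of $(q-1)\rho$, and this hull contains $0$. Therefore $\lambda\in\Pi$.

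Since $p$ is large, the highest weight of each composition factor of $U$ lies in the closure of the bottom alcove. Each factor is therefore both a Weyl module and a dual Weyl module \cite[II.5.6]{Ja}. All higher $\Ext$ groups from a Weyl module to a dual Weyl module vanish \cite[II.4.13]{Ja}. This proves (1), and shows that $H^i(H^{(e)},U)=0$ for $i>0$.

As $\St$ is injective over $H_e$, the Lyndon--Hochschild--Serre spectral sequence gives $H^i(H,\St)=H^i(H^{(e)},U)$. Hence
\[
\dim\St^H=\sum_i(-1)^i\dim H^i(H,\St).
\]
This Euler characteristic is finite and additive on finite dimensional $H$-modules \cite[II.4.7, II.4.10]{Ja}, so it depends only on the character. It equals $1$ on the trivial module and $0$ on every other dual Weyl module. This proves (2).
\end{proof}

\subsection{The trace pairing}

Let $Z$ be a smooth $k$-scheme. Duality for the finite flat morphism $F$ gives an $\Ocal_{Z^{(e)}}$-linear map
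\[
\Tr:F_*\omega_Z^{1-q}\lra\Ocal_{Z^{(e)}}
\]
which commutes with \'etale pullback. For $\Mcal=\omega_Z^{(1-q)/2}$, the pairing
\begin{equation}\label{eqn:pairing}
F_*\Mcal\otimes F_*\Mcal\lra\Ocal_{Z^{(e)}},\qquad s\otimes t\longmapsto\Tr(st),
\end{equation}
is a perfect pairing of vector bundles of rank $q^{\dim Z}$; see \cite[\S~1.3]{BK}. Frobenius commutes with \'etale base change, so the same statements hold when $Z$ is a smooth Deligne--Mumford stack, separated or not.

We apply this to $\Ycal=[X'/H]$. Its stabilizers have trivial Lie algebra, so it is a smooth Deligne--Mumford stack of dimension $d$. By \eqref{eqn:det}, the line bundle $\Mcal=\omega_{\Ycal}^{(1-q)/2}$ pulls back to $L^{q-1}$ on $X'$. By (B), $H^0(\Ycal,\Mcal)=\St^H$.

\begin{theorem}\label{thm:perfect}
Suppose that $p$ is large. For $s,t\in\St^H$, the function $\Tr(st)$ on $\Ycal^{(e)}$ is a constant $Q(s,t)\in k$. The bilinear form $Q$ on $\St^H$ is nondegenerate, and $\dim\St^H\le q^d$.
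\end{theorem}

\begin{proof}
We have $\Ycal^{(e)}=[X'^{(e)}/H^{(e)}]$. The homomorphism $H\to H^{(e)}$ is faithfully flat with kernel $H_e$, so
\[
\Ycal\times_{\Ycal^{(e)}}X'^{(e)}=[X'/H_e].
\]
By flat base change, the pullback of $F_*\Mcal$ to $X'^{(e)}$ is $(F_*L^{q-1})^{H_e}$. Since $H_e$ acts trivially on $X^{(e)}$, the isomorphism \eqref{eqn:AH} identifies this sheaf $H^{(e)}$-equivariantly with
\[
U\otimes\Ocal_{X'^{(e)}} .
\]
In particular $\dim U=q^d$, and the global sections of $F_*\Mcal$ correspond to the constant sections given by $\St^H=U^{H^{(e)}}$.

The pullback of \eqref{eqn:pairing} is an equivariant perfect pairing on this trivial bundle. Its matrix coefficients are regular functions on $X'^{(e)}$. By (B) they extend to the projective variety $X^{(e)}$, so they are constant. We obtain a nondegenerate $H^{(e)}$-invariant bilinear form $Q$ on $U$, with $Q(s,t)=\Tr(st)$ for $s,t\in\St^H$.

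By Proposition~\ref{prop:semisimple}, $U=\St^H\oplus U'$, where $U'$ is a sum of nontrivial simple modules. For $s\in\St^H$ the functional $Q(s,\cdot)$ is invariant, so it vanishes on $U'$. If $s\ne0$, it must then be nonzero on $\St^H$.
\end{proof}

\section{K-semistability}\label{sec:proof}

We return to the complex numbers, and fix a prime divisor $E$ on a resolution $\mu:\widetilde Y\to Y$.

\subsection{Local coordinates}

Choose an affine open subset $Z\subset\widetilde Y$ which meets $E$ and has \'etale coordinates $z_1,\dots,z_d$ with $E\cap Z=\{z_1=0\}$. After shrinking $Z$, we may assume that $\mu$ identifies $Z^*=Z\smallsetminus E$ with an open subset of $Y^\circ$. Put $X^*=\pi^{-1}(Z^*)\subset X'$. Then $\pi:X^*\to Z^*$ is smooth, surjective and $H$-invariant.

Let $m$ be a positive multiple of $\ell$. For $0\ne s\in R_m$ write
\begin{equation}\label{eqn:fs}
\underline s=f_s\cdot\Bigl(\frac{\partial}{\partial z_1}\wedge\dots\wedge\frac{\partial}{\partial z_d}\Bigr)^{m},\qquad f_s\in\Ocal(Z^*),
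\end{equation}
and let $w(s)$ be the largest integer $w$ with $f_s\in z_1^{w}\Ocal(Z)$. On $Z$ we have $-\mu^*(K_Y+\Delta)=-K_Z+(A(E)-1)E$. Therefore
\begin{equation}\label{eqn:vw}
v(s)=w(s)+m\,(A(E)-1).
\end{equation}

\subsection{Reduction modulo $p$}

\begin{proposition}\label{prop:key}
Let $p\equiv1\pmod{2\ell}$ be a sufficiently large prime, and put $m=(p-1)/2$. Then $N=\dim R_m$ is at most $p^d$. Moreover, there are a basis $s_1,\dots,s_N$ of $R_m$ containing a basis of each subspace $\{v\ge j\}$, and a permutation $\tau$, such that
\[
v(s_i)+v(s_{\tau(i)})\le 2m\,A(E)\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
Choose a finitely generated subring $\Lambda\subset\CC$ over which all of the above data are defined, and such that the following hold.
\begin{itemize}
\item $\Gh$ and $H$ are split reductive group schemes, and $H\subset\Gh$ is a closed immersion compatible with split maximal tori. The chosen element of $\det\hfrak$ is a generator.
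\item The complement of $X'$ has codimension at least two in every fiber.
\item $Z$ is smooth and affine with \'etale coordinates $z_1,\dots,z_d$, and $\{z_1=0\}$ meets every fiber.
\item $X^*\subset X'$ is $H$-stable, and $\pi:X^*\to Z^*$ is $H$-invariant, smooth and surjective, of relative dimension $\dim H$.
\end{itemize}
Take $p$ to be large in the sense of Section~\ref{sec:charp} and not invertible in $\Lambda$. This excludes finitely many primes. Let $K$ be the fraction field of $\Lambda$, and let $\ofrak$ be a discrete valuation ring with $\Lambda\subset\ofrak\subset K$ and residue characteristic $p$. Let $k$ be an algebraic closure of its residue field. We use Section~\ref{sec:charp} over $k$ with $e=1$.

\emph{The basis.} By Kempf's vanishing theorem, $H^0(X_\ofrak,\omega^{-m})$ is a free $\ofrak$-module whose reduction to $k$ is $\St$. Taking invariants commutes with field extension, so $R_m$ is defined over $K$. The subspaces $\{w\ge j\}$ of $R_m$ are defined over $K$ as well. Intersecting them with $H^0(X_\ofrak,\omega^{-m})$ gives a chain of saturated submodules. We may therefore choose a basis $s_1,\dots,s_N$ of $R_m$ which contains a basis of each of these subspaces and is part of an $\ofrak$-basis of $H^0(X_\ofrak,\omega^{-m})$.

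The reductions $\bar s_1,\dots,\bar s_N$ are linearly independent elements of $\St^H$. The modules $\St$ and $H^0(X_\CC,\omega^{-m})$ have the same character, so Proposition~\ref{prop:semisimple}(2) gives $\dim\St^H=N$. Hence the $\bar s_i$ form a basis of $\St^H$, and $N\le p^d$ by Theorem~\ref{thm:perfect}.

\emph{Orders of vanishing.} Put $f_i=f_{s_i}$ and $w_i=w(s_i)$. The pullback of $f_i$ is regular on $X^*_\ofrak$, and $\pi$ is faithfully flat, so $f_i$ is regular on $Z^*_\ofrak$. The modules $\Ocal(Z_\ofrak)/(z_1^j)$ are flat over $\ofrak$, so divisibility by $z_1^j$ can be tested over $\CC$. Thus $f_i\in z_1^{w_i}\Ocal(Z_\ofrak)$, and after reduction
\[
\bar f_i\in z_1^{w_i}\Ocal(Z_k).
\]
Formula \eqref{eqn:fs} continues to hold for $\bar s_i$ and $\bar f_i$.

\emph{The pairing.} The morphism $[X^*_k/H]\to Z^*_k$ is \'etale and surjective, and the trace commutes with \'etale pullback. By Theorem~\ref{thm:perfect},
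\[
\Tr\Bigl(\bar f_i\bar f_j\cdot\Bigl(\frac{\partial}{\partial z_1}\wedge\dots\wedge\frac{\partial}{\partial z_d}\Bigr)^{p-1}\Bigr)=Q(\bar s_i,\bar s_j)
\]
as functions on $(Z^*_k)^{(1)}$. Suppose that $w_i+w_j\ge p$. Then $\bar f_i\bar f_j\in z_1^p\Ocal(Z_k)$, and $z_1^p$ is the Frobenius pullback of the first coordinate of $Z_k^{(1)}$. By linearity of the trace, the left side is regular on $Z_k^{(1)}$ and vanishes on the nonempty divisor cut out by that coordinate. It is constant on the dense open set $(Z^*_k)^{(1)}$, so it is zero. We have shown that
\[
Q(\bar s_i,\bar s_j)\ne0\quad\Longrightarrow\quad w_i+w_j\le p-1=2m .
\]

By Theorem~\ref{thm:perfect} the matrix $\bigl(Q(\bar s_i,\bar s_j)\bigr)$ has nonzero determinant. So there is a permutation $\tau$ with $Q(\bar s_i,\bar s_{\tau(i)})\ne0$ for all $i$. By \eqref{eqn:vw},
\[
v(s_i)+v(s_{\tau(i)})\le 2m+2m\,(A(E)-1)=2m\,A(E).\qedhere
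\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be as in Proposition~\ref{prop:key}. Summing the inequalities there over $i$ gives $S_m(E)\le A(E)$. Since $v\ge0$, they also give $T_m(E)\le2A(E)$. By Dirichlet's theorem there are infinitely many such $m$, so
\[
0<S(E)\le A(E),\qquad T(E)\le 2A(E)
\]
for every prime divisor $E$ over $Y$. Together with Lemma~\ref{lem:effective}, this shows that $(Y,\Delta)$ is a log Fano pair with $\alpha$-invariant at least $1/2$. It is K-semistable by Theorem~\ref{thm:FL}. Finally, $\dim R_m\le(2m+1)^d$ for infinitely many multiples $m$ of $\ell$, which gives $(-K_Y-\Delta)^d\le2^d\,d!$.
\end{proof}

\subsection{Two examples}

\begin{remark}\label{rem:P3}
The theorem does not extend to partial flag varieties. Let $\Gm\subset\SL_4$ act on $\PP^3$ with weights $(1,-1,0,0)$. Conditions (A) and (B) hold, and the quotient is the quadric cone $\PP(1,1,2)$ with $\Delta=0$. The exceptional curve of its minimal resolution has $A=1$ and $S=4/3$, so the quotient is not K-semistable.
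\end{remark}

\begin{remark}\label{rem:dP}
The quotient need not admit a K\"ahler--Einstein metric. Take $\Gh=\SL_3$ and $H=\{\operatorname{diag}(t,1,t^{-1})\}$. There are six fixed points, at which $L$ has weights $\pm2,\pm1,\pm1$, so every semistable point is stable. The element of order two fixes three curves, and the action is free elsewhere on $X^{ss}$. Thus $\Delta=0$, and $Y$ is a surface with exactly three nodes. Morse theory for the moment map gives $b_2(Y)=3$, and Noether's formula gives $K_Y^2=4$. A K\"ahler--Einstein nodal del Pezzo surface of degree four is an intersection of two simultaneously diagonalizable quadrics \cite{OSS}, and so has an even number of nodes. Hence $Y$ is K-semistable but not K-polystable.
\end{remark}

\section{Parabolic $G$-bundles}\label{sec:parabolic}

\subsection{The moduli space as a quotient}

Let $G$ be simple and simply connected with Lie algebra $\gfrak$ and highest root $\theta$, and let $n\ge3$. We take $\Gh=G^n$, so that $X=(G/B)^n$, and let $H=G$ be the diagonal subgroup. A point of $X$ is a tuple $(\bfrak_1,\dots,\bfrak_n)$ of Borel subalgebras.

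We recall why $M_{G,n}=Y$. The moduli space is the $\Proj$ of the ring of sections of the parabolic determinant line bundle on the moduli stack \cite{TW}. For sufficiently divisible $j$, the sections of level $j$ are the conformal blocks with weight $j\varepsilon\rho$ at each marked point \cite{LS}. On $\PP^1$ with marked points $t_1,\dots,t_n\in\CC$, these are the invariant functionals on $V_{j\varepsilon\rho}^{\otimes n}$ which kill the image of $(\sum_i t_ie_\theta^{(i)})^{j+1}$ \cite{FSV}. Here $V_\lambda$ is the irreducible module of highest weight $\lambda$, and $e_\theta^{(i)}$ is a highest root vector acting on the $i$-th factor. Since
\[
n\,\langle j\varepsilon\rho,\theta^\vee\rangle=nj\varepsilon\,(h^\vee-1)\le j,
\]
this operator is zero. So the ring in question and $\bigoplus R_m$ have a common Veronese subring, and $M_{G,n}=Y$.

\subsection{Stable points and stabilizers}

\begin{lemma}\label{lem:stable}
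For $n\ge3$, the variety $X$ has a stable point. For $n\ge5$, the points that are not stable form a subset of codimension at least two.
\end{lemma}

\begin{proof}
Let $\xi$ be a nontrivial one-parameter subgroup of $G$. Write $\gfrak_{\ge j}$ for the sum of its weight spaces of weight at least $j$, and let $P$ be the parabolic subgroup with Lie algebra $\gfrak_{\ge0}$. For a Borel subalgebra $\bfrak$ put
\[
\sigma=\sum_{j\ge1}\dim\gfrak_{\ge j}>0,\qquad c(\bfrak)=\sum_{j\ge1}\dim(\bfrak\cap\gfrak_{\ge j}).
\]
The number $c(\bfrak)$ depends only on the $P$-orbit of $\bfrak$. The limit $\bar\bfrak=\lim_{t\to0}\xi(t)\bfrak$ is the associated graded of $\bfrak$, and $\xi$ acts on $\det(\gfrak/\bar\bfrak)$ with weight $\sigma-2c(\bfrak)$. By the Hilbert--Mumford criterion, a point of $X$ fails to be stable exactly when
\begin{equation}\label{eqn:HM}
\sum_{i=1}^nc(\bfrak_i)\ge\frac{n\sigma}2\qquad\text{for some }\xi .
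\end{equation}

Suppose that these points form a subset of codimension at most $\kappa$, where $\kappa\in\{0,1\}$. Up to conjugacy there are countably many $\xi$, and each $P$ has finitely many orbits on $G/B$. So there are $\xi$ and $P$-orbits $C_1,\dots,C_n$ satisfying \eqref{eqn:HM} such that the image of
\[
G\times^P(C_1\times\dots\times C_n)\lra X
\]
has codimension at most $\kappa$. By generic smoothness and equivariance, the differential of this map has corank at most $\kappa$ at some point $(1,\bfrak_1,\dots,\bfrak_n)$.

The Killing form identifies the conormal space of $C_i$ at $\bfrak_i$ with $\bfrak_i\cap\gfrak_{\ge1}$. It identifies the annihilator of the image of the differential with the kernel of the sum map
\[
\bigoplus_i(\bfrak_i\cap\gfrak_{\ge1})\lra\gfrak_{\ge1}.
\]
So this kernel has dimension at most $\kappa$. For every $j\ge1$ with $\gfrak_{\ge j}\neq0$, it follows that
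\[
\sum_i\dim(\bfrak_i\cap\gfrak_{\ge j})\le\dim\gfrak_{\ge j}+\kappa\le(1+\kappa)\dim\gfrak_{\ge j}.
\]
Summing over $j$ gives $\sum_ic(\bfrak_i)\le(1+\kappa)\sigma$. With \eqref{eqn:HM} this forces $n\le2+2\kappa$, which proves both statements.
\end{proof}

For $\kappa=0$ this is the tangent space argument of Belkale and Kumar \cite{BeK}.

\begin{lemma}\label{lem:B}
Condition \textup{(B)} holds for $n\ge3$, unless $G=\SL_2$ and $n=3$.
\end{lemma}

\begin{proof}
The set $\gfrak\smallsetminus\{0\}$ is a finite union of Jordan decomposition classes, each stable under scaling. Consider one class. Let $2a$ be the dimension of its adjoint orbits, and let $b$ be the dimension of the center of the Levi subalgebra that centralizes the semisimple part of one of its elements. The class has dimension $2a+b$. By Steinberg's dimension formula, the Borel subalgebras containing a given element of the class form a subset of codimension $a$ in $G/B$.

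The tuples $(y,\bfrak_1,\dots,\bfrak_n)$ with $y$ in the class and $y\in\bigcap_i\bfrak_i$ therefore form a variety of dimension $\dim X-na+2a+b$. Its nonempty fibers over $X$ have positive dimension, by scaling. So its image in $X$ has codimension at least
\[
(n-2)a-b+1 .
\]
We have $a\ge1$, and $a$ is at least the number of positive roots outside the Levi subalgebra, which we may take to be standard. If $b\ge1$, these roots include $b$ simple roots and $\theta$. Thus $a>b$ when $G$ has rank at least two, and the codimension is then at least two. For $\SL_2$ we have $a=1$ and $b\le1$, and the same holds if $n\ge4$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $n\ge5$, then $\Delta=0$.
\end{lemma}

\begin{proof}
Let $t\in G$ be a noncentral element of finite order, and let $2a\ge2$ be the dimension of its conjugacy class. Its fixed locus in $G/B$ has codimension $a$. The points of $X$ fixed by some conjugate of $t$ therefore form a subset of codimension at least $(n-2)a\ge3$. There are countably many such classes, and stable points have finite stabilizers. Together with Lemma~\ref{lem:stable}, this shows that the open set $X^{rs}$ of stable points with central stabilizer has complement of codimension at least two.

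By Luna's slice theorem, $X^{rs}\to\pi(X^{rs})$ is a principal bundle for the adjoint group, so $\pi(X^{rs})\subset Y^\circ$. Every fiber of $\pi$ has dimension at least $\dim X-\dim Y$. Hence the preimage of a prime divisor of $Y$ has codimension one, and meets $X^{rs}$. It follows that $Y\smallsetminus Y^\circ$ contains no divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
If $G=\SL_2$ and $n=3$, the moduli space is a point. In all other cases Lemmas~\ref{lem:stable} and~\ref{lem:B} give (A) and (B), and $\dim Y=n\dim G/B-\dim G\ge1$. By Theorem~\ref{thm:main}, $(M_{G,n},\Delta)$ is a K-semistable log Fano pair. For $n\ge5$ the boundary vanishes by Lemma~\ref{lem:zero}.
\end{proof}

\begin{thebibliography}{BGLM}

\bibitem[An]{An} H.~H. Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. \textbf{112} (1980).

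\bibitem[BS]{BS} A.~Beilinson and V.~Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. \textbf{118} (1988).

\bibitem[BeK]{BeK} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006).

\bibitem[BMW1]{BMW} I.~Biswas, S.~Mukhopadhyay and R.~Wentworth, \emph{A parabolic analog of a theorem of Beilinson and Schechtman}, arXiv preprint (2023).

\bibitem[BMW2]{BMW2} I.~Biswas, S.~Mukhopadhyay and R.~Wentworth, \emph{A Hitchin connection on nonabelian theta functions for parabolic $G$-bundles}, J. Reine Angew. Math. \textbf{803} (2023).

\bibitem[BJ]{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BGLM]{BGLM} L.~Braun, D.~Greb, K.~Langlois and J.~Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. \textbf{237} (2024).

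\bibitem[BrK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[FSV]{FSV} B.~Feigin, V.~Schechtman and A.~Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. II}, Comm. Math. Phys. \textbf{170} (1995).

\bibitem[Fu]{Fu} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\QQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[FO]{FO} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[Ha]{Ha} W.~Haboush, \emph{A short proof of the Kempf vanishing theorem}, Invent. Math. \textbf{56} (1980).

\bibitem[Hi]{Hi} N.~Hitchin, \emph{Flat connections and geometric quantization}, Comm. Math. Phys. \textbf{131} (1990).

\bibitem[Hw]{Hw} J.-M. Hwang, \emph{Tangent vectors to Hecke curves on the moduli space of rank 2 bundles over an algebraic curve}, Duke Math. J. \textbf{101} (2000).

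\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[LS]{LS} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997).

\bibitem[Li]{Li} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[MR]{MR} V.~B. Mehta and T.~R. Ramadas, \emph{Moduli of vector bundles, Frobenius splitting, and invariant theory}, Ann. of Math. \textbf{144} (1996).

\bibitem[OSS]{OSS} Y.~Odaka, C.~Spotti and S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. \textbf{102} (2016).

\bibitem[Pa]{Pa} S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant}, arXiv preprint (2023).

\bibitem[RSV]{RSV} T.~Raedschelders, \v S.~\v Spenko and M.~Van den Bergh, \emph{The Frobenius morphism in invariant theory}, Adv. Math. \textbf{348} (2019).

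\bibitem[TW]{TW} C.~Teleman and C.~Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants}, Ann. Inst. Fourier \textbf{53} (2003).

\bibitem[WW]{WW} J.~Wang and X.~Wen, \emph{Stability of representation cohomology sheaves on moduli spaces of bundles}, arXiv:2610.01481.

\bibitem[WZ]{WZ} X.-J. Wang and X.~Zhu, \emph{K\"ahler--Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. \textbf{188} (2004).

\end{thebibliography}

\end{document}
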